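\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{sit}[thm]{}

\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ext}{{\rm ext}}

\title[The number of $\A^1$-fibrations]{The number of $\A^1$-fibrations on a Gizatullin surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flenner, Kaliman and Zaidenberg proved that a Gizatullin surface with a distinguished and rigid extended divisor carries, up to conjugation, only its two standard $\A^1$-fibrations. We find the weakest hypothesis on the dual graphs of the extended divisors that guarantees such uniqueness. For normal $\C^*$-surfaces we obtain a necessary and sufficient condition in terms of the DPD presentation.

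For smooth surfaces we also count the fibrations whenever uniqueness fails. A smooth affine surface has either at most seven conjugacy classes of $\A^1$-fibrations over $\A^1$ or a continuum of them. We list all those for which the number is finite and exceeds two.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $V$ be a normal affine surface over $\C$. Two $\A^1$-fibrations $V\to\A^1$ are \emph{conjugate} if they differ by automorphisms of $V$ and of $\A^1$. We write $N(V)$ for the number of conjugacy classes. One has $N(V)\le1$ unless $V$ has a \emph{standard completion}, that is, a completion by a chain $D=C_0+\dots+C_n$ of smooth rational curves with weights
\[
[[0,0,w_2,\dots,w_n]],\qquad n\ge2,\quad w_i\le-2;
\]
see \cite{FKZ1}. In this paper the term \emph{Gizatullin surface} refers to these surfaces, so $\A^2$ and $\A^1\times\C^*$ are left aside.

A standard completion yields a fibration $\Phi_0$ and an extended divisor $D_\ext=C_0+C_1+\Phi_0^{-1}(0)$ on its minimal resolution $\tilde V$. Reversing the zigzag $D$ yields $\Phi_0^\vee$ and $D_\ext^\vee$. We say that $V$ has the \emph{uniqueness property} if, for every standard completion, each $\A^1$-fibration $V\to\A^1$ is conjugate to $\Phi_0$ or to $\Phi_0^\vee$.

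By the main result of Flenner, Kaliman and Zaidenberg \cite[Theorems 0.1 and 5.2]{FKZ1}, this property holds if $D_\ext$ is distinguished and rigid. Further sufficient conditions appear in \cite[\S6.4]{FKZ2} and, for smooth surfaces, in the work of Kovalenko \cite{Ko1,Ko2}. On the other hand, families of non-conjugate fibrations were constructed in \cite{FKZ2,BD1,BD2}. Dubouloz \cite{Du}, complementing \cite[\S6.3]{FKZ2}, showed that the Danilov--Gizatullin surface of index $d$ has finitely many classes exactly for $d\le6$, and counted them.

To state our results, recall that $\tilde V$ is a blowup of the quadric $\PP^1\times\PP^1$. A component $C_i$, $i\ge2$, is \emph{inner} if it is created by blowing up a node of the zigzag, and \emph{outer} otherwise. The connected components of $D_\ext-D$ are the \emph{feathers}. Each curve in a feather is created by a blowup on a unique $C_i$, its \emph{mother component}. For a component $E$ of $\Phi_0^{-1}(0)$, let $\mu(E)$ be its multiplicity in this fiber and $\kappa(E)$ its coefficient in the relative canonical divisor of $\tilde V$ over the quadric. We call $D_\ext$ \emph{short} if $\kappa(E)<2\mu(E)$ for all $E$. These notions depend only on the weighted dual graph of $D_\ext$ with $D$ marked.

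\begin{thm}\label{A}
Consider the following conditions on a standard completion of a normal Gizatullin surface $V$.
\begin{enumerate}[(i)]
\item No component of a feather has an outer mother component.
\item Both $D_\ext$ and $D_\ext^\vee$ are short.
\end{enumerate}
Either of them implies the uniqueness property. If both fail, then the dual graphs of $D_\ext$ and $D_\ext^\vee$ also occur for a standard completion of a surface without this property.
\end{thm}

Thus every sufficient condition that can be read off from the two graphs, in particular that of \cite{FKZ1}, implies (i) or (ii). The graphs alone do not always decide the question, see Example \ref{accident}. A necessary and sufficient condition for an individual surface is given in Proposition \ref{count}(c).

Our second result determines $N(V)$ for all smooth Gizatullin surfaces without the uniqueness property. Suppose that a standard completion has $m+1$ outer components and that all its feathers are $(-1)$-curves. We single out three ways of attaching the feathers.
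\begin{enumerate}
\item[$({\rm A}_m)$] One at $C_2$ and one at $C_n$. This is the Danilov--Gizatullin surface of index $m+2$.
\item[$({\rm B}_m)$] One at $C_2$, and $r\ge1$ at a single inner component.
\item[$({\rm C}_m)$] One at $C_2$, one at $C_n$, and $r\ge1$ at a single inner component.
\end{enumerate}

\begin{thm}\label{B}
Let $V$ be a smooth Gizatullin surface. Exactly one of the following holds.
\begin{enumerate}[(1)]
\item $V$ has the uniqueness property, and so $N(V)\le2$.
\item $V$ has a completion of a type in the table
\[
\begin{array}{c|cccc|ccc|cc}
\text{type}&{\rm A}_1&{\rm A}_2&{\rm A}_3&{\rm A}_4&{\rm B}_1&{\rm B}_2&{\rm B}_3&{\rm C}_1&{\rm C}_2\\ \hline
N(V)&2&3&5&7&3&4&5&4&6
\end{array}
\]
and $N(V)$ is as shown, except that $N(V)=2$ in type ${\rm C}_1$ with zigzag $[[0,0,-3,-r-1,-3]]$.
\item $N(V)$ is the cardinality of the continuum.
\end{enumerate}
In particular, a smooth affine surface has either at most $7$ conjugacy classes of $\A^1$-fibrations over $\A^1$ or a continuum of them, and exactly one surface has $7$.
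\end{thm}

Finally, let $V=\Spec\C[t][D_+,D_-]$ be a Gizatullin $\C^*$-surface given by a DPD presentation \cite[\S3.1]{FKZ1}. Let $m_\pm(p)>0$ be the denominator of $D_\pm(p)$ and $d_\pm$ the least positive integer with $d_\pm D_\pm$ integral. Let $e_\pm$ be the least positive integer with $e_\pm\deg(d_\pm D_\pm)\equiv-1\pmod{d_\pm}$.

\begin{thm}\label{C}
A non-toric normal Gizatullin $\C^*$-surface has the uniqueness property if and only if
\[
e_\pm\, m_\pm(p)\,\bigl(D_+(p)+D_-(p)\bigr)\le-1
\]
for both signs and all $p$ with $D_+(p)+D_-(p)\ne0$.
\end{thm}

Theorems \ref{B} and \ref{C} also correct two statements in the literature, see Remark \ref{corr}. For singular surfaces the bound $7$ fails: Example \ref{thirteen} has $N(V)=13$. We have not been able to decide whether the finite values of $N(V)$ are bounded on all normal surfaces.

The paper is arranged as follows. In Section 1 we describe standard completions by equations that are symmetric under reversion. These equations are familiar from the deformation theory of cyclic quotient singularities \cite{Ch,St}, and for $n=3$ they occur in \cite{BD2}. We derive them using the correspondence fibrations of \cite[\S3]{FKZ2}; our charts extend those of \cite[\S5]{FKZ2}. In Section 2 we express $N(V)$ through two unipotent group actions. Related actions are studied in \cite{DaGi,FKZ2,BD1,KPZ}. Section 3 contains the main step towards Theorem \ref{B}, which deals with feathers that jump in every completion. The theorems are proved in Section 4.

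\section{Gizatullin surfaces}

\subsection{Standard completions}

\begin{sit}\label{facts}
Let $\Phi=(x,y):\tilde V\to\PP^1\times\PP^1$ be the standard morphism of a standard completion. So $x=\Phi_0$ and $y$ have polar divisors $C_0$ and $C_1$, and $x$ vanishes on $C_2+\dots+C_n$. We put $C_i^\circ=C_i\setminus C_{i-1}\cong\A^1$. We use the following known facts.
\begin{enumerate}[(a)]
\item \cite[1.11, 1.12]{FKZ1} $\Phi$ is a sequence of blowups with centers on the images of $C_2,\dots,C_n$. Each feather is a chain with one component meeting $D$, its \emph{bridge}. The other components resolve a singular point of $V$. So $V$ is smooth if and only if all feathers are irreducible.
\item (\cite[5.11 and the proof of 5.12]{FKZ1}, \cite[2.2.3]{BD1}) Every $\A^1$-fibration $V\to\A^1$ is the fibration $\Phi_0$ of a standard completion. An isomorphism of Gizatullin surfaces compatible with the fibrations $\Phi_0$ extends to the complements of the curves $C_0$.
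\item (\cite[2.3.3]{FKZ2}, \cite[3.3]{Ko1}) Any two standard completions of $V$ are joined by a finite sequence of standard completions in which neighbors either have the same $\Phi_0$ or are reverse to each other.
\end{enumerate}
By (b), the pair $(x,y)$ determines the completion, and the standard completions with the same $x$ are those given by $(x,y+f(x))$, $f\in x\C[x]$.
\end{sit}

\subsection{Presentations}

\begin{defi}\label{pres}
A \emph{link} is a sequence $[k_0,\dots,k_h]$ such that the chain $[[-k_0,\dots,-k_h]]$ arises from $[[-1,-1]]$ by blowing up nodes. Take $m\ge0$ links, identify the last vertex of each with the first vertex of the next, and number the vertices $2,\dots,n$. (For $m=0$ there is one vertex.) The ends of the links are the outer vertices $L_0,\dots,L_m$, so that link $j$ joins $L_{j-1}$ to $L_j$. The other vertices are inner. Let $k_j^-$ and $k_j^+$ be the entries at $L_j$ of links $j$ and $j+1$, with $k_0^-=k_m^+=0$.

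A \emph{presentation} consists of such links together with
\begin{itemize}
\item a monic polynomial $P_j$ for each $L_j$;
\item a monic polynomial $R_i$ with $R_i(0)\neq0$ for each inner vertex $i$;
\item complex numbers $a_0,\dots,a_{m-1}$ and $b_1,\dots,b_m$.
\end{itemize}
If the vertex $i$ is $L_j$, put
\[
c_i^+=a_j,\qquad c_i^-=b_j,\qquad Q_i(z)=(z-b_j)^{k_j^-}(z-a_j)^{k_j^+}P_j(z).
\]
If $i$ is inner with entry $k$, put $c_i^\pm=0$ and $Q_i(z)=z^kR_i(z)$. We require $\deg Q_i\ge2$ for all $i$. With $c_1^+=c_{n+1}^-=0$, define rational functions $z_1=x$, $z_2=y$, $z_3,\dots,z_{n+1}$ by
\begin{equation}\label{rel}
(z_{i-1}-c_{i-1}^+)(z_{i+1}-c_{i+1}^-)=Q_i(z_i),\qquad 2\le i\le n.
\end{equation}
If the vertex $i$ is $L_j$, we also write
\[
y_j=z_i,\qquad u_j=\frac{z_{i-1}-c_{i-1}^+}{(y_j-b_j)^{k_j^-}},\qquad v_j=\frac{u_j}{P_j(y_j)}.
\]
\end{defi}

In a chart $(u,y)$ the symbol $O(u^h)$ stands for an element of $u^h\C[y][[u]]$.

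\begin{lem}\label{constr}
A presentation defines a standard completion of a Gizatullin surface with standard morphism $(x,y)$ and weights $w_i=-\deg Q_i$. Every standard completion arises in this way. Moreover:
\begin{enumerate}[(a)]
\item $z_i$ restricts to a coordinate on $C_i^\circ$, and $1/(z_{i+1}-c_{i+1}^-)$ is a local equation of $C_i$ at all points of $C_i^\circ$.
\item The feather components with mother component $L_j$, respectively an inner $C_i$, are created at the roots of $P_j$, respectively $R_i$.
\item Before any point of $L_j^\circ$ is blown up, $(u_j,y_j)$ are coordinates along $L_j^\circ$. With $v=v_j$ and $\eta=(y_j-a_j)/v$ we have
\begin{equation}\label{chart}
u_{j+1}=c\,v\,(1+\eta^2O(v)),\qquad y_{j+1}-b_{j+1}=c'\eta\,(1+\eta^2O(v)).
\end{equation}
The constants $c,c'\ne0$ and the two series depend only on link $j+1$ and its polynomials $R_i$. For the link $[1,1]$ the right hand sides are $v$ and $\eta$.
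\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $L_j=C_i$ has been created and that $(u_j,y_j)$ are coordinates along $L_j^\circ$. For $j=0$ this holds on the quadric. Blow up the roots of $P_j$, a root of multiplicity $e$ being blown up $e$ times on the proper transform of $L_j$. Then $v=v_j$ is a local equation of $L_j$.

If $j<m$, put $w=y_j-a_j$. Blow up the point $v=w=0$ to create $L_{j+1}$, and then blow up nodes as prescribed by the next link $[k_0,\dots,k_h]$. These blowups are toric in $(v,w)$. Consider the monomials
\[
M_0=w,\qquad M_1=w^{k_0}/v,\qquad M_{g+1}=M_g^{k_g}/M_{g-1}\quad(1\le g\le h).
\]
Then $(1/M_{g+1},M_g)$ are coordinates along $C_{i+g}^\circ$, and $M_h=\eta$, $M_{h+1}=1/v$. For $0<g<h$ the function $M_g$ vanishes on $C_{i+g+1}+\dots+C_{i+h}$ and equals $v^p\eta^q$ with $p\ge1$, $q\ge2$.

By \eqref{rel} and induction on $g\le h$, the function $z_{i+g}-c_{i+g}^-$ is $M_g$ times a product of powers of the $R_{i+g'}(z_{i+g'})$, $0<g'<g$. These factors are units near $C_{i+g}+\dots+C_{i+h}$. Likewise $u_{j+1}$ is $v$ times such a product, which proves \eqref{chart}. For $0<g<h$ it follows that $R_{i+g}(z_{i+g})/(z_{i+g+1}-c^-_{i+g+1})$ is a local equation of $C_{i+g}$ along $C_{i+g}^\circ$. We blow up the roots of $R_{i+g}$ on this curve and proceed to $L_{j+1}$.

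In the end (a)--(c) hold. The complete curves disjoint from $D$ form chains with weights $\le-2$. After their contraction $D$ supports an ample divisor, so we obtain a standard completion.

Conversely, consider the blowups in \ref{facts}(a). As $D$ is a connected chain, a blowup at a node of the zigzag creates a component of $D$, and any other blowup creating a component of $D$ takes place on the last one created so far at the end of the chain. Blowups at distinct points commute. Hence they can be put in the order used above, and their centers give a presentation.
\end{proof}

The \emph{reverse} of a presentation is obtained by reading it from right to left and exchanging the roles of the $a_j$ and the $b_j$.

\begin{lem}\label{reverse}
The reverse presentation defines the reverse completion.
\end{lem}

\begin{proof}
Reversion passes through resolved completions $V_2=\tilde V,V_3,\dots,V_{n+1}$. The boundary of $V_i$ is $C_2'+\dots+C_i'+C_{i-1}+\dots+C_n$ with weights $[[w_2,\dots,w_{i-1},0,0,w_i,\dots,w_n]]$, where $C_2'=C_0$. Elementary transformations replace the fiber $C_{i-1}$ of $V_i$ by the fiber $C_{i+1}'$ of $V_{i+1}$.

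We claim that $z_{i-1}$ and $z_i$ have polar divisors $C_i'$ and $C_{i-1}$ on $V_i$. This is clear for $i=2$; assume it for $i$. Then $z_i$ has polar divisor $C'_{i+1}$ on $V_{i+1}$. Choose $\zeta$ on $V_{i+1}$ with polar divisor $C_i$ and vanishing on $C_i'$. On a general fiber of $z_i$, the functions $z_{i-1}-c_{i-1}^+$ and $\zeta$ have opposite divisors. So their product is a rational function of $z_i$, and by \eqref{rel} so is $\zeta/(z_{i+1}-c^-_{i+1})$. The latter is a unit along $C_i^\circ$ by Lemma \ref{constr}(a), hence constant. This proves the claim.

Thus $(z_{n+1},z_n)$ is the standard morphism of the reverse completion, and all $z_i$ are regular on $V$. Near each point of $D$ some $z_i$ tends to infinity. So $\mathcal O(V)$ is the normalization of $\C[z_1,\dots,z_{n+1}]$. The lemma now follows from the symmetry of \eqref{rel}.
\end{proof}

\begin{sit}\label{param}
Put $J=\{j:P_j\ne1\}$, and $t_j=a_j-b_j$ for $0<j<m$. Condition (i) of Theorem \ref{A} says that $J=\emptyset$.

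Adding a constant to $y_j$ translates $a_j$, $b_j$ and the roots of $P_j$. From now on we normalize presentations as follows. For $j\in J$ the roots of $P_j$ have sum $0$. For $j\notin J$ we take $a_j=0$ if $j<m$, and $b_m=0$ if $j=m$. The remaining numbers
\[
a_j\ \ (j\in J,\ j<m),\qquad b_j\ \ (j\in J,\ j>0),\qquad b_j=-t_j\ \ (j\notin J,\ 0<j<m)
\]
are the \emph{parameters}. For fixed links and polynomials they are coordinates on an affine space $S$. Reversion identifies $S$ with the corresponding space for the reversed links and polynomials.

A completion determines its presentation up to the torus $T=(\C^*)^2$ that scales $x$ and $y$. It scales $z_i$ by a character $\chi_i$, and $\chi_{i-1}+\chi_{i+1}=(\deg Q_i)\chi_i$. Since $\deg Q_i\ge2$, we have $\det(\chi_i,\chi_{i'})>0$ for $i<i'$. So a nontrivial subtorus fixes at most one $z_i$. If it does fix one, it acts on the earlier and the later ones with weights of opposite signs.
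\end{sit}

\subsection{Multiplicities and jumps}

\begin{sit}\label{mult}
Let $\omega=dx\wedge dy/x$. Substituting \eqref{chart} we find by induction that, up to factors in $\C^*+O(u_j)$,
\begin{equation}\label{xomega}
x=u_j^{\mu_j}(y_j-b_j)^{\nu_j},\qquad
\omega=u_j^{A_j}(y_j-b_j)^{B_j-1}\,\frac{du_j}{u_j}\wedge dy_j .
\end{equation}
Here $(\mu_0,A_0)=(1,0)$, $(\nu_0,B_0)=(0,1)$ and, with $e_j=\ord_{a_j}P_j$,
\begin{equation}\label{rec}
\begin{aligned}
(\nu_{j+1},B_{j+1})&=e_j(\mu_j,A_j)+
\begin{cases}(\nu_j,B_j)&\text{if }j>0\text{ and }t_j=0,\\(0,1)&\text{otherwise,}\end{cases}\\
(\mu_{j+1},A_{j+1})&=(\mu_j,A_j)+(\nu_{j+1},B_{j+1}).
\end{aligned}
\end{equation}
\end{sit}

\begin{sit}\label{jump}
We say that link $j$ has a \emph{left jump} if $\nu_j>0$. Equivalently, $P_i(a_i)=0$ and $t_{i+1}=\dots=t_{j-1}=0$ for some $i<j$. By \eqref{xomega} this means that a feather component crosses $L_j$ at the moment of its creation; it does so at $y_j=b_j$. Symmetrically, link $j$ has a \emph{right jump} if $P_{i}(b_{i})=0$ and $t_j=\dots=t_{i-1}=0$ for some $i\ge j$.

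The construction in Lemma \ref{constr} shows the following.
\begin{enumerate}[(a)]
\item For fixed links and polynomials, the dual graph of $D_\ext$ depends only on the $e_j$ and, for the links $j$ with a left jump, on $\ord_{b_j}P_j$ and on whether $t_j=0$.
\item If $V$ is smooth, then all $P_j$ and $R_i$ are squarefree and no link has both a left and a right jump. Indeed, otherwise a feather component would be created on an earlier one, giving a reducible feather.
\end{enumerate}
\end{sit}

\section{Two group actions on the space of presentations}

\subsection{Shears}
The additive group $U=x\C[x]$ acts on presentations by replacing $(x,y)$ with $(x,y+f(x))$. A tilde will mark the objects of the new presentation.

\begin{lem}\label{shear}
This defines an algebraic action of $U$ on $S$. It fixes all $a_j$, and it fixes $b_j$ if link $j$ has a left jump. Unless $j=m\notin J$ we have
\begin{equation}\label{tilde}
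\tilde u_j=u_j(1+O(u_j)),\qquad \tilde y_j=y_j+O(u_j),
\end{equation}
with coefficients that are polynomial in $f$ and in the parameters.
\end{lem}

\begin{proof}
The two completions agree outside $C_0$, so they come from the same blowups. Formula \eqref{tilde} holds for $j=0$; assume it for $j$. Then $\tilde y_j=y_j$ on $L_j$. So $P_j$ and $a_j$ are unchanged, and so is $b_j$ in the case of a left jump.

With the notation from the proof of Lemma \ref{constr}, we get $\tilde v=v(1+O(v))$ and $\tilde w=w+O(v)$. As $v/w$ vanishes on the inner components of link $j+1$, their coordinates and their polynomials are unchanged. Furthermore $\tilde\eta=\eta+\beta+O(v)$, where $\beta$ is polynomial in $f$ and the parameters. By \eqref{chart},
\[
\tilde u_{j+1}=u_{j+1}(1+O(u_{j+1})),\quad
\tilde y_{j+1}-\tilde b_{j+1}=y_{j+1}-b_{j+1}+c'\beta+O(u_{j+1}).
\]
If $b_{j+1}$ is a parameter, the normalization forces $\tilde b_{j+1}=b_{j+1}-c'\beta$. This gives \eqref{tilde} for $j+1$.
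\end{proof}

By Lemma \ref{reverse}, the shears of the reverse completion form a second group $U^\vee$ acting on $S$. It fixes $b_j$ for $j\in J$, and it fixes $t_j$ if link $j+1$ has a right jump. The torus $T$ normalizes $U$ and $U^\vee$.

\subsection{Mobile components}

\begin{sit}\label{field}
The shears by multiples of $x^k$ form the flow of $\xi_k=x^k\partial/\partial y$. Fix $k\ge1$ and put $\delta_j=k\mu_j-A_j$, $\varepsilon_j=k\nu_j-B_j$. For any function $F$ we have $\xi_k(F)\,\omega=x^k\,(dx/x)\wedge dF$. So \eqref{xomega} gives, omitting the index $j$,
\begin{equation}\label{xi}
\begin{aligned}
\xi_k(y)&=c\,u^{\delta}(y-b)^{\varepsilon+1}\bigl(\mu+O(u)\bigr),\\
\xi_k(u)/u&=-c\,u^{\delta}(y-b)^{\varepsilon+1}\Bigl(\frac{\nu}{y-b}+O(u)\Bigr),
\end{aligned}
\qquad c\ne0.
\end{equation}
We have $\delta_0=k$ and $\delta_j=\delta_{j-1}+\varepsilon_j$. As long as $\delta_0,\dots,\delta_{j-1}>0$, \eqref{rec} shows that $\varepsilon_j\ge-1$, with equality if and only if $\nu_j=0$. Hence either all $\delta_j$ are positive, or there is a first index $j_k$ with $\delta_{j_k}=0$, and then $\nu_{j_k}=0$. Clearly $0<j_1<j_2<\cdots$, as far as these are defined.

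We call $j$ \emph{mobile} if $j=j_k$ for some $k$ and $b_j$ is a parameter. Mobile indices are constant along $U$-orbits. If links $1,\dots,j$ have no left jump, then $j_k=k$ for $k\le j$. In particular $\min J$ is mobile if it is positive.
\end{sit}

\begin{lem}\label{mobile}
The $b_j$ with $j$ mobile are global coordinates on each $U$-orbit.
\end{lem}

\begin{proof}
Consider the shear by $\tau x^k$. If it fixes $b_1,\dots,b_{j-1}$, then $(\tilde u_j,\tilde y_j-\tilde b_j)$ is the pullback of $(u_j,y_j-b_j)$ under the flow of $\xi_k$. By \eqref{xi} this flow fixes $L_j$ pointwise for $j<j_k$, and translates $L_{j_k}$ by a nonzero multiple of $\tau$. So the shear fixes $b_j$ for $j<j_k$ and adds a nonzero multiple of $\tau$ to $b_{j_k}$. If $j_k$ is undefined or not mobile, it fixes all parameters. The action is therefore triangular.
\end{proof}

\begin{lem}\label{short}
The following are equivalent:
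\begin{enumerate}[(1)]
\item $D_\ext$ is short;
\item $\delta(E):=\ord_Ex-\ord_E\omega-1\ge0$ for every bridge $E$;
\item $U$ fixes the presentation.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\delta(E)=2\mu(E)-\kappa(E)-1$, so (1) implies (2). Also $\delta(L_j)$ is the number $\delta_j$ for $k=1$. Blowing up a node $E\cap E'$ of the fiber gives a curve with value $\delta(E)+\delta(E')$. Blowing up any other point of $E$ gives $\delta(E)-1$.

If (3) fails, then $j_1$ is mobile, and some point of $L_{j_1}^\circ$ is blown up. As $\nu_{j_1}=0$, all curves over this point have $\delta<0$. One of them is a $(-1)$-curve, hence a bridge, and (2) fails.

If (3) holds, then $\delta(L_m)\ge0$, and $\delta(L_j)\ge1$ whenever $j<m$ or $j\in J$. So $\delta\ge1$ on all inner components and on all mother components. By induction $\delta\ge0$ on all feather components.
\end{proof}

\begin{sit}\label{jets}
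To follow the other parameters we use formal curves. Let $i<i'$ with no element of $J$ strictly in between, assume that $b_{i'}$ is a parameter, and put $l=i'-i$. A formal curve transversal to $L_{i'}$ at $y_{i'}=0$ has an equation
\[
y_i=p(v_i)=\sum_{h\ge0} p_hv_i^h,\qquad p_0=a_i.
\]
By \eqref{chart},
\begin{equation}\label{bp}
-b_{i+h}=\gamma_hp_h+F_h(p_1,\dots,p_{h-1}),\qquad 1\le h\le l.
\end{equation}
The constants $\gamma_h\ne0$ and the polynomials $F_h$ depend only on the links and their polynomials $R$, and $F_h$ has no terms of degree $<3$. If links $i+1,\dots,i+h-1$ are $[1,1]$, then $F_h=0$. If link $i+h$ is $[1,1]$ too, then $\gamma_h=1$.

After a shear, the new parameters are obtained from the equation $\tilde y_i=\tilde p(\tilde v_i)$ of the same curve. In particular, if $i<j_k$, then $\xi_k$ acts on them through
\begin{equation}\label{pdot}
\dot p=\bigl(\xi_k(y_i)-p'(v_i)\,\xi_k(v_i)\bigr)\big|_{y_i=p(v_i)}.
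\end{equation}
\end{sit}

\subsection{Counting fibrations}
Let $o\in S$ be a presentation of $V$, and let $O$ be its orbit under the group generated by $U$ and $U^\vee$. By Lemma \ref{mobile} both act through finite dimensional quotients. So $O$ is irreducible and locally closed \cite[1.3, 1.5]{AFKKZ}. All units on $O$ are constant, since they are constant on the orbits of $U$ and $U^\vee$. Let $T_O\subseteq T$ be the stabilizer of $O$ and $T'$ its identity component. Let $N_L$ and $N_R$ be the numbers of orbits of $UT_O$ and $U^\vee T_O$ on $O$.

\begin{prop}\label{count}
\begin{enumerate}[(a)]
\item If reversion maps $TO$ to itself, then $N(V)=N_L=N_R$. Otherwise $N(V)=N_L+N_R$.
\item $N(V)$ is finite or the cardinality of the continuum.
\item $V$ has the uniqueness property if and only if $N_L=N_R=1$, if and only if $Uo=U^\vee o$.
\end{enumerate}
\end{prop}

\begin{proof}
By \ref{facts}(c), the presentations of $V$ are the points of $TO$ and their reverses. By \ref{facts}(b), the conjugacy classes of fibrations are the $UT$-orbits of these presentations. This proves (a). Part (b) follows from Rosenlicht's theorem on rational quotients and noetherian induction.

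If $N_L=N_R=1$, the uniqueness property follows from (a). Conversely, assume this property, so that $N(V)\le2$. In the second case of (a) we get $N_L=N_R=1$. In the first case a general point of $TO$ and its reverse both lie in the open $UT$-orbit. For this completion $\Phi_0$ and $\Phi_0^\vee$ are conjugate, so $N(V)=1$.

If $N_L=1$, then $UT'$ is transitive on $O$ and $O/U$ is a torus. It is a point, as all units on $O$ are constant. So $N_L=N_R=1$ gives $Uo=O=U^\vee o$. Conversely, if $Uo=U^\vee o$, then this set is stable under both groups and equals $O$.
\end{proof}

\section{Jumping feathers on smooth surfaces}

\subsection{Propagation of a shear}
Let $J\neq\emptyset$ and $i_0=\min J$. We fix a presentation, apply the shear by $\tau x^{i_0+1}$, and let $\tau\to\infty$. A power series \emph{tends to} a limit if its coefficients are polynomials in $\tau^{-1}$ and it reduces to that limit modulo $\tau^{-1}$.

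\begin{defi}
The shear is \emph{dominant at $L_i$ with exponent} $d\ge1$ if the substitution \eqref{tilde} at $L_i$, written in the variables $u=\tau^du_i$ and $y=y_i$, tends to $(u,y)\mapsto(u,y+cu)$ with $c\ne0$.
\end{defi}

\begin{lem}\label{prop}
\begin{enumerate}[(a)]
\item The shear is dominant at $L_{i_0}$ with exponent $1$.
\item Suppose that it is dominant at $L_i$ with exponent $d$, and that $P_i(z)=z$. If a formal curve $y_i=p(v_i)$ has $\ord p=s<\infty$, then $\tilde p_h$ has degree exactly $(h-s)d$ in $\tau$ for every $h\ge s$.
\item In the situation of (b), let $i'$ be the next element of $J$. Suppose that there is no inner component between $L_i$ and $L_{i'}$, and that link $i'$ has no left jump. Then $\tilde b_{i'}$ is not constant in $\tau$, and the shear is dominant at $L_{i'}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) At $L_{i_0}$ we have $\nu=0$, $\delta=1$, $\varepsilon=-1$. By \eqref{xi}, in the variables $(\tau u_{i_0},y_{i_0})$ the field $\tau\xi_{i_0+1}$ tends to $cu\,\partial/\partial y$. Now take flows.

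(b) Put $X=\tau^dv_i$ and $Y=\tau^{sd}y_i$. Since $u_i=v_iy_i$, the substitution tends to
\[
\tilde X=X/(1+cX),\qquad\tilde Y=Y(1+cX).
\]
The curve tends to $Y=p_sX^s$, that is, to $\tilde Y=p_s\tilde X^s(1-c\tilde X)^{-s-1}$. So the leading term of $\tilde p_h$ is $\binom hs p_s(c\tau^d)^{h-s}$.

(c) With $l=i'-i$ we have $u_{i'}=v_i$ and
\[
y_i=p(v_i)+v_i^ly_{i'},\qquad p(v)=a_i-b_{i+1}v-\dots-b_{i'}v^l.
\]
As link $i'$ has no left jump, $s=\ord p<l$. By (b), $\tilde b_{i'}=-\tilde p_l$ has degree $\theta=(l-s)d>0$.

Put $Z=\tau^{-\theta}y_{i'}$, so that $Y=\tau^{sd}p(\tau^{-d}X)+X^lZ$, and similarly with tildes. By the proof of (b), the substitution \eqref{tilde} at $L_{i'}$ reads
\[
\tilde X=X\Bigl(1+\sum_{h\ge1}\alpha_h(Z)X^h\Bigr),\qquad
\tilde Z=Z+\sum_{h\ge1}\beta_h(Z)X^h
\]
with $\alpha_h,\beta_h\in\C[\tau^{-1}][Z]$. Here $\beta_1(0)=\tau^{-\theta-d}\tilde p_{l+1}$ tends to some $c_1\neq0$. In the variables $u=\tau^\theta X$ and $y=\tau^\theta Z$ the substitution therefore tends to $(u,y+c_1u)$. So the shear is dominant at $L_{i'}$ with exponent $d+\theta$.
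\end{proof}

\subsection{Removing the jumps}

\begin{sit}\label{setup}
In this subsection $V$ is smooth, $N(V)$ is finite, and the uniqueness property fails. Then $m\ge1$, since otherwise $S$ is a point. Also $J\ne\emptyset$, since otherwise $U$ and $U^\vee$ are both transitive on $S$ by Lemma \ref{mobile}. Finally $T'\ne1$. Otherwise $O$ would be a finite union of closed $U$-orbits, hence a single one, and likewise for $U^\vee$.

Call $C_i$ \emph{frozen} if $T'$ fixes $z_i$. By \ref{param} at most one component is frozen. As $T'$ preserves the polynomials, a component whose polynomial has a nonzero root is frozen. This has two consequences.
\begin{enumerate}[(a)]
\item If $j\in J$ and $L_j$ is not frozen, then $P_j(z)=z$, by \ref{jump}(b).
\item A link other than $[1,1]$ has an inner entry $1$, at which $R_i\ne1$. So it contains the frozen component, and there is at most one such link.
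\end{enumerate}
Since $N(V)$ is finite, every function on $O$ invariant under $UT'$ or under $U^\vee T'$ is constant. In particular:
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item If $j\in J$ and $L_j$ is frozen, then $a_j$ and $b_j$ are constant on $O$.
\end{enumerate}
\end{sit}

\begin{prop}\label{nojump}
Under these assumptions a general point $o\in O$ has no left and no right jumps.
\end{prop}

\begin{proof}
As $o$ is general, a parameter vanishing at $o$ vanishes on $O$, and a jump at $o$ occurs at every point of $O$. We begin with two observations.

\smallskip
$(*)$ \emph{If $j\in J$ and $L_j$ is not frozen, then link $j$ has no left jump and link $j+1$ has no right jump.} For a left jump, $b_j$ would be invariant under $U$ and $U^\vee$. So it would be constant on $O$, and zero because $T'$ scales it. Then link $j$ would have a right jump too, contrary to \ref{jump}(b). The second assertion is symmetric.

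$(**)$ \emph{If link $j$ has a right jump, then $b_j$ is a parameter vanishing on $O$, unless $j\in J$ and $L_j$ is frozen.} This follows from the definition and $(*)$.

\smallskip
Starting at $L_{i_0}$, we can apply Lemma \ref{prop}(c) and $(*)$ repeatedly until we meet an inner component or a frozen $L_j$ with $j\in J$. At every $j\in J$ reached before that, the shear is dominant and, if $j>0$, the function $b_j$ is non-constant on $O$. (For $j=i_0>0$ it is mobile.) The same holds for the $a_j$, starting from $\max J$. There are three cases.

\smallskip
\emph{Case 1: no $L_j$ with $j\in J$ is frozen, and no inner component lies between $L_{\min J}$ and $L_{\max J}$.} Then all parameters $a_j$, $b_j$ with $j\in J$ are nonzero at $o$. By \ref{setup}(a) there are no jumps.

\smallskip
\emph{Case 2: $L_\sigma$ is frozen for some $\sigma\in J$.} We show that this is impossible. There are no inner components. If $\sigma>0$, then $b_\sigma$ is constant. So $\sigma\ne i_0$, and by Lemma \ref{prop}(c) link $\sigma$ has a left jump. Symmetrically, if $\sigma<m$, then link $\sigma+1$ has a right jump.

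After reversion we may assume $\sigma<m$. Then link $\sigma+1$ has no left jump, and $b_{\sigma+1}=0$ on $O$ by $(**)$. If $\sigma=0$, the index $1$ is mobile, a contradiction.

If $\sigma>0$, let $i$ be the preceding element of $J$ and $l=\sigma-i$. Link $\sigma$ has a left jump, while links $i$ and $\sigma+1$ have none. So
\[
y_i=v_i^l(y_\sigma-b_\sigma),\qquad t_\sigma\ne0,\qquad P_\sigma(a_\sigma)\ne0.
\]
The curve $y_i=t_\sigma v_i^l$ is the curve $y_\sigma=a_\sigma$, which crosses $L_{\sigma+1}$ at $y_{\sigma+1}=b_{\sigma+1}=0$. After the shear its equation is $\tilde y_\sigma=a_\sigma+\tilde p_{l+1}\tilde u_\sigma+\cdots$. Hence $\tilde b_{\sigma+1}=-P_\sigma(a_\sigma)\tilde p_{l+1}$. This is non-constant by Lemma \ref{prop}(b), a contradiction.

\smallskip
\emph{Case 3: link $q$ has inner components, and $i<q\le i'$ for consecutive elements $i,i'$ of $J$.} The shear is dominant at $L_i$. Take $p$ as in \ref{jets}. Suppose that link $q$ has a right jump. Then it has no left jump, so $\ord p<q-i$. By \eqref{bp} and Lemma \ref{prop}(b), $b_q=-\gamma_{q-i}p_{q-i}$ is non-constant, contrary to $(**)$. By symmetry link $q$ has no jump of either kind.

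Let $\alpha$ be the first of $a_i,t_{i+1},\dots,t_{q-1}$ that is nonzero on $O$. It is $U$-invariant on $O$ by Lemma \ref{shear}. If $i'<m$, then $a_{i'}$ is $U$-invariant and non-constant. The frozen component lies in link $q$, so $\alpha$ and $a_{i'}$ have $T'$-weights of opposite signs. Some product of positive powers of them is thus a nonzero constant. This makes $a_{i'}$ a non-constant unit on $O$, which is impossible. Hence $i'=m$, and symmetrically $i=0$.

So $J=\{0,m\}$. Write $t_0=a_0$ and $t_m=-b_m$. Let $t_s$ be the first and $t_{m-s'}$ the last nonzero parameter at $o$. Then $s<q\le m-s'$, and we must show that $s=s'=0$. After reversion we may assume $s\le s'$. Suppose that $s'>0$.

By \eqref{rec} we have $(\mu_j,A_j)=(\min(j,s)+1,\,j)$. So
\begin{equation}\label{multiples}
\text{the mobile indices are the multiples of $s+1$ in $[1,m]$.}
\end{equation}
None of them exceeds $m-s'$. This forces $s'=s$ and $j:=m-s=k(s+1)$ for some $k\ge1$. Since $x=v_0y$, formula \eqref{pdot} for $\xi_k$ is $\dot p=v^kp^{k-1}(p+vp')$. Therefore
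\[
\dot p_h=0\quad(h<j),\qquad \dot p_j=(s+1)p_s^k,\qquad \dot p_{j+1}=(j+1)p_s^{k-1}p_{s+1}.
\]
Only link $q$ contributes to $F_{j+1}$ in \eqref{bp}, through \eqref{chart} with $\eta=p_q+p_{q+1}v+\cdots$. A term of $F_{j+1}$ containing $p_j$ arises from the coefficient of $v^1$ in the series $\eta^2O(v)$, and its other factors are $p_q$. Hence $\partial F_{j+1}/\partial p_j=H(p_q)$, where $H$ is a polynomial divisible by $p_q^2$. As $t_{j+1}$ vanishes on $O$, so does $\xi_k(t_{j+1})$. This gives
\[
\gamma_{j+1}(j+1)\,p_{s+1}=-(s+1)\,p_sH(p_q)\quad\text{on } O.
\]
Apply the shear by $\tau x$. By Lemma \ref{prop}(a,b) the left side has degree $1$ in $\tau$. The right side is zero or has degree at least $2(q-s)\ge2$. This contradiction completes the proof.
\end{proof}

\section{Applications}

\subsection{The uniqueness criterion}

\begin{proof}[Proof of Theorem \ref{A}]
If $J=\emptyset$, there are no jumps, so $Uo=S=U^\vee o$ by Lemma \ref{mobile}. Under (ii), $Uo=\{o\}=U^\vee o$ by Lemma \ref{short}. In both cases Proposition \ref{count}(c) applies.

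Now suppose that (i) and (ii) fail. We may assume that $Uo=U^\vee o$, since otherwise $V$ itself is the required surface. This orbit is not a point, so $\lambda=j_1$ is mobile. A mobile parameter cannot be $U^\vee$-invariant. Hence $\lambda\notin J$, link $\lambda+1$ has no right jump, and $\min J=0$. Symmetrically $\max J=m$.

Let $i<\lambda$ be maximal such that $i\in J$ or link $i$ has a left jump. Let $i'>\lambda$ be minimal such that $i'\in J$ or link $i'+1$ has a right jump. Then links $i+1,\dots,i'$ have no jumps. We vary $a_i,b_{i+1},\dots,b_{i'}$ and keep all other data fixed, dropping the normalization $a_i=0$ if $i\notin J$. By \ref{jump}(a) and its reverse, both dual graphs stay the same on a nonempty open set of these values. On this set $b_{i'}$ is $U^\vee$-invariant. So it suffices to show that $\xi_1(b_{i'})$ does not vanish identically there.

Put $l=i'-i$. For $k=1$ we have $\delta:=\delta_i=\lambda-i<l$. Omitting the index $i$ and substituting $u=vP(y)$ in \eqref{xi}, we get
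\[
\xi_1(y)=v^\delta\bigl(g(y)+O(v)\bigr),\qquad \xi_1(v)=-v^{\delta+1}\bigl(G(y)+O(v)\bigr),
\]
where
\[
g=c\mu P^\delta(y-b)^{\varepsilon+1},\qquad G=g\cdot\Bigl(\frac{P'}{P}+\frac{\nu}{\mu(y-b)}\Bigr).
\]
By \eqref{bp} we may use $a_i,p_1,\dots,p_l$ as variables. By \eqref{pdot}, the coefficient of the monomial $p_{l-\delta}$ in $\dot p_l$ is the value at $y=a_i$ of
\begin{equation}\label{lin}
g'+(l-\delta)G=g\cdot\Bigl(l\,\frac{P'}{P}+\frac{\varepsilon+1+(l-\delta)\nu/\mu}{y-b}\Bigr).
\end{equation}
We have $\varepsilon+1\ge0$, and $\deg P>0$ or $\nu>0$. So the residues of the last factor have positive sum, and \eqref{lin} is nonzero for general $a_i$. Since $F_l$ has no terms of degree $<3$, the part of $\xi_1(b_{i'})$ linear in $p_1,\dots,p_l$ is $-\gamma_l$ times that of $\dot p_l$. Thus $\xi_1(b_{i'})\not\equiv0$.
\end{proof}

\begin{exa}\label{accident}
Take four links $[1,1]$ and
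\[
P_0=P_4=z,\quad P_1=P_3=z^2-1,\quad P_2=1,\quad a_0=b_4=0,\quad b_1=a_3=1,
\]
with $a_1,b_3\ne\pm1$. The graphs of $D_\ext$ and $D^\vee_\ext$ do not depend on $a_1,t_2,b_3$. By \eqref{rec} the only mobile index is $2$. So $U$ moves $t_2$, possibly moves $b_3$, and fixes the other parameters.

At $L_1$ the formulas \eqref{xomega} are exact, with $\mu=2$, $\nu=\delta=1$, $\varepsilon=0$. Hence $\dot p_2=(g'+G)(a_1)\,p_1$, and by \eqref{lin}
\[
g'+G=g\cdot\Bigl(\frac{7}{2(y-1)}+\frac{2}{y+1}\Bigr).
\]
So $b_3$ is constant on $Uo$ exactly when $a_1=-3/11$. By symmetry, the uniqueness property holds if and only if $a_1=b_3=-3/11$.
\end{exa}

\subsection{Surfaces with finitely many fibrations}

\begin{proof}[Proof of Theorem \ref{B}]
Let $S_L$ and $S_R$ be the open subsets of $S$ without left jumps and without right jumps. By Lemma \ref{mobile}, the $U$-orbits in $S_L$ are the fibers of $(a_j)_{j\in J}$, and the $U^\vee$-orbits in $S_R$ are the fibers of $(b_j)_{j\in J}$. So if $O$ meets $S_L$, it contains $S_L\cup S_R$. In that case $T_O$ is the stabilizer of the polynomials.

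Assume that (1) and (3) fail. By Proposition \ref{count}(b) we are in the situation of \ref{setup}. By Proposition \ref{nojump}, $O\supseteq S_L\cup S_R$. By \ref{setup}(c,a), $P_j(z)=z$ for all $j\in J$.

Suppose that $j\in J$ with $0<j<m$. If $J$ has a preceding element $i$, consider the subspace $a_i=t_{i+1}=\dots=t_{j-1}=0$. It is $UT_O$-stable and meets $S_R$. On it $a_j/b_j$ is a non-constant invariant, contrary to the finiteness of $N(V)$. So $j=\min J$, and symmetrically $j=\max J$. Then $P_0=P_m=1$. As $\deg Q_2,\deg Q_n\ge2$, links $1$ and $m$ both differ from $[1,1]$, contrary to \ref{setup}(b).

Up to reversion we thus have $J=\{0\}$ or $J=\{0,m\}$, and at most one $R_i$ is non-constant. So a point of $S_L$ gives a completion of type ${\rm A}_m$, ${\rm B}_m$ or ${\rm C}_m$. Conversely, a completion of such a type has no left jumps. It remains to compute $N(V)$ for these types and all $m\ge1$.

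Write the parameters as $t_0=a_0,t_1,\dots,t_{m'}$. Here $m'=m-1$ in type B, while $m'=m$ and $t_m=-b_m$ in types A and C. Let $S_s$ be the set where $t_s$ is the first nonzero parameter. Each $S_s$ meets $S_R$, so $O\cap S_s$ is dense in $S_s$. By \eqref{multiples} and Lemma \ref{mobile}, the $U$-orbits in $S_s$ correspond bijectively to the points of the $T_O$-stable slice on which the mobile parameters vanish. This slice has the coordinates
\[
t_s\ne0\qquad\text{and}\qquad t_j\quad(s<j\le m',\ \ s+1\nmid j).
\]

\emph{Type A.} Here $T_O=T$, and reversion preserves $O$. For $m\ge5$ the slice of $S_1$ has dimension at least $3$, so $N(V)$ is infinite. Let $m\le4$. By Lemma \ref{prop}(b) every nonzero point can be sheared into $S_R$, while the origin gives a singular surface. So $O=S\setminus\{0\}$. A slice of dimension $1$ is one orbit, and a slice of dimension $2$ consists of two. Dimension $2$ occurs exactly for $(m,s)=(3,1),(4,1),(4,2)$. Hence $N(V)=2,3,5,7$ for $m=1,2,3,4$.

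\emph{Type B.} Here $T_O$ has dimension $1$, and $T'$ scales every $t_j$ nontrivially. The slice of $S_1$ shows that finiteness requires $m'\le2$, and then every slice is a single orbit. We have $O=S_R=S$ and $N_R=1$. Counting the origin, $N_L=m+1$. Reversion does not preserve $J$, so $N(V)=m+2$ for $m\le3$.

\emph{Type C.} In the same way finiteness requires $m\le2$. Then $m$ is mobile on $S_s$ for all $s<m$. So $O=S\setminus\{0\}$ and $N_L=N_R=m+1$. Reversion preserves $TO$ exactly when $m=1$ and the link is symmetric. This link has a unique inner entry $1$. If the link is symmetric, contracting that vertex produces two adjacent entries $1$, so the link is $[2,1,2]$. This is the exceptional zigzag of the theorem, with $N(V)=2$. Otherwise $N(V)=2m+2$.

In all these cases $N_L\ge2$. So (2) excludes (1) by Proposition \ref{count}(c).
\end{proof}

\begin{exa}\label{thirteen}
Take four links $[1,1]$ with $P_0=P_1=z$, $P_2=P_3=1$, $P_4=z^2$. The zigzag is $[[0,0,-2,-3,-2,-2,-3]]$. On the subspace $a_0=b_1=0$, link $1$ has both jumps. So this subspace is stable under $U$ and $U^\vee$, and its surfaces are singular. It has coordinates $t_1=a_1$, $t_2$, $t_3$, $t_4=-b_4$. From \eqref{rec} and Lemma \ref{mobile} we obtain the following tables.
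\[
\begin{array}{c|cccc}
\text{first nonzero parameter}&t_1&t_2&t_3&t_4\\ \hline
\text{mobile for }U&t_2,t_4&t_4&-&-\\
\text{number of $UT$-orbits}&2&2&2&1
\end{array}
\]
\[
\begin{array}{c|cccc}
\text{last nonzero parameter}&t_4&t_3&t_2&t_1\\ \hline
\text{mobile for }U^\vee&t_1,t_2,t_3&t_1&-&-\\
\text{number of $U^\vee T$-orbits}&1&2&2&1
\end{array}
\]
They show that all points with $t_4\ne0$ lie in one orbit $O$, and that every nonzero point can be moved to such a point. So $O=\A^4\setminus\{0\}$ and $T_O=T$. The zigzag is not symmetric, hence $N(V)=7+6=13$.
\end{exa}

\subsection{Fibrations on $\C^*$-surfaces}

\begin{proof}[Proof of Theorem \ref{C}]
Let $A=\C[t][D_+,D_-]\subseteq\C(t)[u^{\pm1}]$ and $c_p=-D_+(p)-D_-(p)$. After a translation and a change to an equivalent pair, $D_+=-\frac ed[0]$ with $d=d_+$ and $0\le e<d$. Choose integers $\alpha,\beta$ with $\alpha d-\beta e=1$ and $0\le\beta<d$. Then $d-\beta=e_+$. The elements $x=t^eu^d$ and $y=t^\alpha u^\beta$ of $A$ satisfy $A[1/x]=\C[x^{\pm1},y]$.

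By \cite[1.3(b) and 5.9(1)]{FKZ1} there is an equivariant standard completion with $\Phi_0=x$, and $\Phi_0^\vee$ is obtained in the same way from $D_-$. The components $E_p$ of $\{x=0\}$ in $V$ correspond to the points $p$ with $c_p>0$. By the definition of $A$, the valuation $\ord_{E_p}$ is proportional to the monomial valuation in $(t-p,u)$ with weights $(1,-D_-(p))$.

We claim that $(x,y)$ is a standard morphism of this completion. Let $(x,y')$ be one. First, $(y-c)/x\notin A$ for all $c\in\C$. Indeed, $V$ is not toric, so there is a point $p$ with $c_p>0$ such that $p\neq0$ if $d>1$, and $p\ne c$ if $d=1$. Then $(y-c)/x$ has a pole along $E_p$. Next, $(y'-c)/x\notin A$. Indeed, since $C_2^2\le-2$, some blowup takes place at a point where this function has the value $\infty$, and there is a bridge over this point. It follows that the elements of $A$ of degree $\le1$ in $y$ form the module
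\[
\C[x]+\C[x]y=\C[x]+\C[x]y'.
\]
So $y'=cy+f(x)$ with $c\ne0$. By equivariance we may take $y'$ homogeneous. Then $f$ is constant because $\beta<d$, which proves the claim.

We have $\omega=\pm y\,dt\wedge du/(tu)$, and $dt\wedge du/((t-p)u)$ has a simple pole along $E_p$. So $\delta(E_p)$ is the order of $xt/(y(t-p))$ along $E_p$. This is a positive multiple of $e_+c_p-1$ for $p\ne0$, and of $e_+c_0-1/d$ for $p=0$. By Lemma \ref{short}, the inequalities of the theorem say exactly that $D_\ext$ and $D_\ext^\vee$ are short. (The same inequalities govern homogeneous locally nilpotent derivations in \cite{FlZa}.) By Theorem \ref{A} they are sufficient.

Conversely, the $\C^*$-action defines a subtorus of $T$ fixing the presentation $o$. The field $\xi_k$ has degree $kd-\beta>0$. Symmetrically, the generators of $U^\vee$ have negative degrees. So the tangent spaces of $Uo$ and $U^\vee o$ at $o$ meet only in $0$. If $Uo=U^\vee o$, both orbits are therefore points, and both divisors are short.
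\end{proof}

\begin{rem}\label{corr}
We refer here to the arXiv versions of \cite{FKZ1,FKZ2}.

1. The pair $(D_+,D_-)=\bigl(-\frac13[0],\ \frac15[0]-[1]\bigr)$ satisfies condition $(\alpha_+)$ of \cite[Theorem 0.2]{FKZ1}, because $-\frac2{15}\le-\frac19$. However, $e_+m_+(0)(D_+(0)+D_-(0))=-\frac25$, so the uniqueness property fails. The zigzag $[[0,0,-2,-2,-2,-5]]$ is not symmetric, hence $N(V)\ge3$. Thus $(\alpha_+)$ does not suffice in part 2 of that theorem. Theorem \ref{C} gives a replacement.

2. A surface of type ${\rm B}_m$ carries a $\C^*$-action, since $O$ contains the origin of $S$, which is fixed by $T'$. It has at least three classes of fibrations. It is neither a Danilov--Gizatullin surface nor special in the sense of \cite{FKZ2}, as all its standard completions have inner components. These surfaces must therefore be added to the exceptions in the last assertion of \cite[Theorem 1.0.1]{FKZ2}.
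\end{rem}

\end{document}
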